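\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}

\title{Max $k$-Vertex Cover Revisited: Optimal FPT-AS Exponent\\ and Subexponential Approximation Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Maximum $k$-Vertex Cover (Max $k$-VC) asks for $k$ vertices of an edge-weighted graph that touch edges of the largest possible total weight. The fastest known FPT approximation scheme (FPT-AS) for it runs in $O(1/\eps)^k\poly(n)$ time~\cite{Man19}.

We determine the optimal exponent. Let $\kappa$ be the infimum of the numbers $a$ such that, for some constant $t$, $t$-Clique can be solved in $O(n^{at})$ time. We give an FPT-AS that runs in $(11/\eps)^{ak}\poly(n)$ time for every $a>\kappa$, and show that no $a<\kappa$ is possible. Both statements are unconditional. In particular, $a=0.791$ is achievable.

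For fixed $\eps$, we show that the running time can be reduced to $2^{\delta k}\poly(n)$ for every $\delta>0$ if and only if Max 2-CSP has subexponential approximation schemes. This is the case if the Exponential Time Hypothesis is false, as was recently announced~\cite{OAI-ETH}.

We also study the minimization version, Min $k$-VC. Its optimal exponent is again $\kappa$, and it too can be approximated in $2^{\delta k}\poly(n)$ time under the same condition, although it is unlikely to have a polynomial size approximate kernel. The main step is a reduction, in $2^{\delta k}\poly(n)$ time, to instances with $O(k)$ vertices.
\end{abstract}

\section{Introduction}

A vertex \emph{covers} the edges incident to it, and the Vertex Cover problem asks whether some $k$ vertices cover every edge of a graph. When they do not, it is natural to ask how much can be covered. This is the \emph{Maximum $k$-Vertex Cover (Max $k$-VC)} problem: find $k$ vertices that maximize the total weight of the covered edges.

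Its polynomial time approximability is well understood. Manurangsi~\cite{Man19} obtained a ratio above $0.92$, and Austrin and Stankovi\'c~\cite{AS19} showed that it is UG-hard to do better than roughly $0.929$.

Parameterized by $k$, the problem is W[1]-hard~\cite{GNW07}. However, Marx~\cite{Marx08} showed that it has an \emph{FPT approximation scheme (FPT-AS)}, that is, a $(1-\eps)$-approximation in $f(k,\eps)\poly(n)$ time. Gupta, Lee and Li~\cite{GLL18a,GLL18} achieved $f=(k/\eps)^{O(k)}$. Manurangsi~\cite{Man19} achieved $f=O(1/\eps)^k$ by searching exhaustively among the $O(k/\eps)$ vertices of largest weighted degree; this idea also appears in the work of Skowron and Faliszewski~\cite{SF15} on Max Coverage. Later papers extended such schemes to matroid constraints and to other objectives~\cite{Sel23,FGIK24,KSS26}. As far as we know, the bound $O(1/\eps)^k$ has not been improved.

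The closest work in that direction is by Fischer, K\"unnemann and Redzic~\cite{FKR26}, on exact Max Coverage for constant $k$. On unweighted graphs of maximum degree $\Delta$, the dependence of their algorithm on $\Delta$ is $\Delta^{\omega k/3+O(1)}$, where $\omega$ is the matrix multiplication exponent. Together with Marx's reduction to $\Delta\le k^2/\eps$, this gives $f=g(k)(1/\eps)^{\omega k/3+O(1)}$ for unweighted graphs. That is an improvement only when $\eps$ is small in terms of $k$.

{\bf Minimum $k$-Vertex Cover.} In \emph{Min $k$-VC} we want $k$ vertices that cover as little weight as possible. The best known FPT-AS takes $O(1/\eps)^{O(k)}\poly(n)$ time~\cite{Man19}. The same paper shows that, under a variant of the Small Set Expansion Hypothesis and $\mathrm{NP}\not\subseteq\mathrm{coNP}/\mathrm{poly}$, the problem has no polynomial size approximate kernel for any factor below two.

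\subsection{Our Results}

All our algorithms work for weighted graphs with self-loops. We measure them against the \emph{clique exponent}
\[
\kappa=\inf\{\,c/t \;:\; t\ge3,\ c\ge2,\ \text{$t$-Clique on $M$ vertices has a deterministic $O(M^c)$-time algorithm}\,\}.
\]
Triangle detection by matrix multiplication gives $\kappa\le\omega/3<0.791$~\cite{NP85,WXXZ24}, and the announced bound $\omega\le9/4$~\cite{OAI-MM} would give $\kappa\le3/4$. It was long conjectured that $\kappa=\omega/3$, but a refutation of the $k$-Clique hypothesis has been announced (see the references in~\cite{JMN26}). We make no assumption about the value of $\kappa$.

\subsection*{Maximum $k$-Vertex Cover}

Our first result is a faster FPT-AS, with the best possible exponent.

\begin{theorem}\label{thm:max}
For every $a>\kappa$, there is a deterministic algorithm that, given $\eps\in(0,1)$, finds a $(1-\eps)$-approximation for Max $k$-VC in time $(11/\eps)^{ak}\cdot\poly(n)$. For $0\le a<\kappa$ and any function $g$, no deterministic algorithm does so in time $g(k)(1/\eps)^{ak}\cdot\poly(n)$, even on simple unweighted graphs.
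\end{theorem}

The degree of the polynomial depends only on $a$. In particular, $O(1/\eps)^k$ improves to $O(1/\eps)^{0.791k}$ for all $k$ and $\eps$, and any progress on $t$-Clique carries over.

The hard instances in Theorem~\ref{thm:max} have $1/\eps\gg k$, so the theorem leaves open what happens for constant $\eps$. Say that Max $k$-VC (or Min $k$-VC) has a \emph{subexponential scheme} if, for all fixed $\eps,\delta>0$, a randomized algorithm finds a $(1-\eps)$-approximation (or a $(1+\eps)$-approximation) in time $O(2^{\delta k})\cdot\poly(n)$. Here the degree of the polynomial must be an absolute constant.

An instance of \emph{Max 2-CSP} has $N$ variables over an alphabet $[q]$, and constraints on at most two variables each, with nonnegative weights summing to one. Say that Max 2-CSP has a \emph{subexponential scheme} if, for all fixed $q,\gamma,\delta$, a randomized $O(2^{\delta N})$-time algorithm finds an assignment whose satisfied weight is within $\gamma$ of the optimum.

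Finally, we say that the Exponential Time Hypothesis (ETH)~\cite{IPZ01} \emph{fails} if, for every $\delta>0$, a randomized $O(2^{\delta m})$-time algorithm decides the satisfiability of 3-CNF formulas with $m$ clauses.

\begin{theorem}\label{thm:max-sub}
Max $k$-VC has a subexponential scheme if and only if Max 2-CSP has one. Both do if ETH fails.
\end{theorem}

A recent preprint~\cite{OAI-ETH} announces that ETH is false. Granting this, the bound $O(1/\eps)^k$ can be replaced by $O(2^{\delta k})$ for all fixed $\eps,\delta>0$. We have not verified that preprint, and none of our theorems depends on it. The ``only if'' direction is a variant of the Gap-ETH lower bound noted in~\cite{Man19}.

\subsection*{Minimum $k$-Vertex Cover}

The algorithms above start from the $O(k/\eps)$-vertex approximate kernel of~\cite{Man19}. No such kernel is expected for Min $k$-VC, but we obtain both kinds of algorithm for it as well.

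\begin{theorem}\label{thm:min}
For every $a>\kappa$, there is a deterministic algorithm that, given $\eps\in(0,1)$, finds a $(1+\eps)$-approximation for Min $k$-VC in time $O(1/\eps)^{ak}\cdot\poly(n)$. For $0\le a<\kappa$ and any function $g$, no deterministic algorithm does so in time $g(k)(1/\eps)^{ak}\cdot\poly(n)$, even on simple unweighted graphs.
\end{theorem}

\begin{theorem}\label{thm:min-sub}
If Max 2-CSP has a subexponential scheme, and in particular if ETH fails, then Min $k$-VC has a subexponential scheme.
\end{theorem}

Theorem~\ref{thm:min-sub} takes the most work. A subexponential algorithm for 3SAT helps only on instances of size $O(k)$, whereas the solution may lie anywhere in a much larger graph. We replace the missing kernel by two unconditional reductions. The first makes polynomially many queries to instances with $\poly(k)$ vertices. The second lists subexponentially many sets of $O(k)$ vertices, one of which contains a nearly optimal solution.

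\section{Notations}

A graph $G$ has a set $V$ of $n\ge k$ vertices and a nonnegative weight on every pair of vertices and on every self-loop. We write $E(S)$ for the total weight covered by $S\subseteq V$, and put $\deg(v)=E(\{v\})$ and $\deg(S)=\sum_{v\in S}\deg(v)$. For disjoint $S,T$, we write $w(S,T)$ for the total weight between $S$ and $T$. The function $E$ is monotone and subadditive, and $E(S)\le\deg(S)\le2E(S)$. For pairwise disjoint sets $P_1,\dots,P_r$,
\begin{equation}\label{eq:pairs}
E(P_1\cup\dots\cup P_r)=\sum_iE(P_i)-\sum_{i<j}w(P_i,P_j).
\end{equation}
We write $\opt(G,k)$, or just $\opt$, for the optimum of the problem under discussion.

For $X\subseteq V$, let $G_X$ be the graph on $X$ in which the weight of each edge leaving $X$ is added to the loop at its endpoint in $X$. Subsets of $X$ have the same values of $E$ and $\deg$ in $G_X$ as in $G$.

Arithmetic on weights has unit cost; counting bits would add a polynomial factor. Randomized algorithms succeed with probability at least $2/3$. For optimization problems, we amplify any constant success probability by repeating the algorithm and keeping the best solution.

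\section{Maximum $k$-Vertex Cover}

Order the vertices so that $\deg(v_1)\ge\dots\ge\deg(v_n)$. We start from the following observation of~\cite{Man19} (see also~\cite{SF15}), with a short proof for completeness.

\begin{observation}[\cite{Man19}]\label{obs:top}
Let $N=\min\{n,k+\lceil2k/\eps\rceil\}$, so that $N\le4k/\eps$, and let $X=\{v_1,\dots,v_N\}$. Then $\opt(G_X,k)\ge(1-\eps/2)\opt(G,k)$.
\end{observation}

\begin{proof}
Suppose that a $k$-set $S$ contains a vertex $v\notin X$. Since $w(X\setminus S,S)\le\opt$, some $u\in X\setminus S$ has $w(\{u\},S)\le\opt/(N-k)\le\eps\opt/(2k)$. As $\deg(u)\ge\deg(v)$, exchanging $v$ for $u$ decreases $E(S)$ by at most this amount. At most $k$ exchanges move an optimal solution into $X$.
\end{proof}

\subsection{An FPT-AS with the Optimal Exponent}

The next lemma is the split-and-list method of Ne\v{s}et\v{r}il and Poljak~\cite{NP85} and Williams~\cite{Wil05}, in a form that allows lists of unequal sizes and real weights.

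\begin{lemma}\label{lem:lists}
For every $a>\kappa$ there is a constant $c\ge2$ with the following property. Suppose we are given nonempty lists $L_1,\dots,L_r$ of size at most $M$, numbers $W>0$ and $\gamma\in(0,1)$, and tables $\phi_i:L_i\to[-W,W]$ and $\phi_{ij}:L_i\times L_j\to[-W,W]\cup\{-\infty\}$. Then, in time
\[
O\Big(\big(\textstyle\prod_i|L_i|\big)^a\,(2rM/\gamma)^c\Big),
\]
we can find $(x_1,\dots,x_r)\in\prod_iL_i$ that maximizes $\sum_i\phi_i(x_i)+\sum_{i<j}\phi_{ij}(x_i,x_j)$ up to an additive error $\gamma W$, or report that the maximum is $-\infty$.
\end{lemma}

\begin{proof}
Choose $t\ge3$ and $2\le c_0\le at$ such that $t$-Clique can be solved with exponent $c_0$. Let $\Pi=\prod_i|L_i|$. Distribute the lists among $t$ groups, always adding the next list to a group whose product of sizes is currently smallest. That product is at most $\Pi^{1/t}$, so every group ends with product at most $M\Pi^{1/t}$.

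Form a complete $t$-partite graph whose vertices are the partial tuples of each group. Assign each table to one pair of groups that contains its indices, and give each edge the sum of the entries assigned to it. Delete the edges of weight $-\infty$. The $t$-cliques now correspond to the tuples of finite value, and the weight of a clique is the value of its tuple.

Round the edge weights down to multiples of $\gamma W/t^2$. This changes the weight of a clique by at most $\gamma W$ and leaves $O(r^2t^2/\gamma)$ possible edge weights. For each way of prescribing one rounded weight for every pair of groups, keep only the edges of the prescribed weights and test for a $t$-clique. Take a successful choice with the largest sum, and recover a clique by binary search in each part.

We use $(2rM/\gamma)^{O(1)}$ tests. Each takes time $O((tM\Pi^{1/t})^{c_0})=O(M^{c_0}\Pi^a)$. Since $c_0\ge2$, the graph can also be built within the stated bound.
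\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}, upper bound]
Fix $a'\in(\kappa,a)$, let $c$ be the constant of Lemma~\ref{lem:lists} for $a'$, and let $r$ be a large constant. If $k<r$ we use brute force, and if $\deg(v_1)=0$ there is nothing to do. Otherwise write $k=k_1+\dots+k_r$ with $k/(2r)\le k_i\le2k/r$.

Let $X$ be as in Observation~\ref{obs:top}. Try all of the at most $n^r$ partitions of $X$ into consecutive intervals $I_1,\dots,I_r$ with $|I_i|\ge k_i$, and let $L_i=\binom{I_i}{k_i}$. Every $k$-subset of $X$ is the union of one member of each $L_i$ for some such partition. Moreover,
\[
\prod_i|L_i|\le\binom Nk\le(11/\eps)^k
\qquad\text{and}\qquad
|L_i|\le(eN/k_i)^{k_i}\le(22r/\eps)^{2k/r}.
\]
Apply Lemma~\ref{lem:lists} with $\phi_i(P)=E(P)$, $\phi_{ij}(P,P')=-w(P,P')$, $W=k\deg(v_1)$ and $\gamma=\eps/(2k)$. By~\eqref{eq:pairs}, the value of a tuple is the weight covered by its union. The error is at most $\eps\deg(v_1)/2\le\eps\opt/2$, so the best set found is a $(1-\eps)$-approximation.

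Since $k\ge r$, we have $(1/\eps)^c\le(1/\eps)^{ck/r}$. The running time is therefore at most
\[
(11/\eps)^{a'k}\,(22r/\eps)^{3ck/r}\poly(n).
\]
For large enough $r$ we have $(22r/\eps)^{3c/r}\le(11/\eps)^{a-a'}$ for all $\eps\in(0,1)$, which gives the claimed bound.
\end{proof}

The lower bound uses the usual degree-padding reduction from Clique (cf.~\cite{GNW07,Man19}). What matters here is that $1/\eps$ is only linear in the number of vertices.

\begin{proof}[Proof of Theorem~\ref{thm:max}, lower bound]
Fix $k\ge3$, and let $F$ be an instance of $k$-Clique with $M\ge k$ vertices. Take the complement of $F$ and attach leaves until every original vertex has degree $M$. Any $k$ vertices cover at most $kM$ edges, with equality exactly when they form a clique of $F$. For $\eps=1/(2kM)$, a $(1-\eps)$-approximation is optimal.

An algorithm with running time $g(k)(1/\eps)^{ak}\poly(n)$ thus solves $k$-Clique in time $O(M^{ak+c})$, where $c\ge2$ does not depend on $k$. Hence $\kappa\le a+c/k$ for every $k\ge3$, and so $\kappa\le a$.
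\end{proof}

\subsection{Subexponential Schemes}

\begin{lemma}\label{lem:sat}
If ETH fails, then Max 2-CSP has a subexponential scheme.
\end{lemma}

\begin{proof}
We may assume $q\ge2$. Sample $m=\lceil8N\ln(q)/\gamma^2\rceil=O(N)$ constraints independently according to their weights. By Hoeffding's inequality, the fraction of the samples satisfied by a given assignment differs from its satisfied weight by more than $\gamma/2$ with probability at most $2q^{-4N}$. With probability at least $3/4$ this happens for no assignment, and then it suffices to solve the sampled instance exactly.

The sum of $m$ bits can be computed with $O(m)$ gates. So the statement that at least $j$ samples are satisfied has a circuit of size $O(N)$, and hence an equisatisfiable 3-CNF formula with $O(N)$ clauses. By trying all $j$ and then fixing the variables one at a time, we find an optimal assignment with $O(N)$ satisfiability tests. For any $\delta>0$, each test can be done in time $O(2^{\delta N})$ with error probability $o(1/N)$.
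\end{proof}

Next we add the cardinality constraint.

\begin{lemma}\label{lem:small}
Suppose that Max 2-CSP has a subexponential scheme, and fix $\gamma,\delta>0$. On graphs with $N$ vertices and total weight $\mu$, both Max $k$-VC and Min $k$-VC can be solved up to an additive error $\gamma\mu$ in randomized time $O(2^{\delta N})$.
\end{lemma}

\begin{proof}
Split the vertices into $\lceil N/b\rceil$ blocks of size at most $b$, and guess how many solution vertices lie in each block. For a large constant $b$, the number of guesses is at most $(b+1)^{\lceil N/b\rceil}=O(2^{\delta N/2})$.

For each guess, introduce one variable per block. Its $2^b$ values encode, with repetitions, the subsets of the block that have the guessed size. An edge $e$ of weight $w_e$ gives the constraint ``$e$ is covered'' for Max $k$-VC, or ``$e$ is not covered'' for Min $k$-VC, with weight $w_e/\mu$. This constraint involves at most two variables. Run the scheme for Max 2-CSP in time $O(2^{\delta N/2})$ for each guess, and return the best set found.
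\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max-sub}]
The last sentence of the theorem follows from the equivalence and Lemma~\ref{lem:sat}.

Suppose that Max 2-CSP has a subexponential scheme, and let $X$ be as in Observation~\ref{obs:top}. By subadditivity, the total weight of $G_X$ is $E(X)\le\lceil N/k\rceil\opt\le5\opt/\eps$. Lemma~\ref{lem:small}, applied with $\gamma=\eps^2/10$ and with $\eps\delta/4$ in place of $\delta$, gives a $(1-\eps)$-approximation in time $O(2^{\delta k})\poly(n)$.

For the converse, we use a weighted conflict graph in the style of~\cite{FGLSS96}. Take an instance of Max 2-CSP and put $\theta=2/(\delta N)$. Fewer than $\delta N$ variables occur in constraints of total weight greater than $\theta$. Try all assignments to these variables, and let $1,\dots,k$ be the other variables. Let $u_i(x)$ be the weight violated by the value $x$ among the constraints whose only unassigned variable is $i$. Let $u_{ij}(x,y)$ be the weight violated by the values $x,y$ among the constraints on $i$ and $j$.

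Build a graph on $[k]\times[q]$, and call $\{i\}\times[q]$ the $i$-th \emph{cloud}. Join $(i,x)$ to $(j,y)$ with weight $u_{ij}(x,y)$ if $i\ne j$, and join distinct vertices of the same cloud with weight $\theta$. All degrees are now at most $(2q-1)\theta$, and $u_i(x)\le\theta$. So we can add loops to make $\deg(i,x)=2q\theta-u_i(x)$. Every $k$-set $S$ then satisfies
\[
E(S)=2q\theta k-\ell(S),
\]
where $\ell(S)$ is the sum of $u_i(x)$ over $(i,x)\in S$, plus the weight of the non-loop edges inside $S$.

If $S$ has one vertex in each cloud, then $\ell(S)$ is the weight violated by the corresponding assignment, among the constraints that are not yet decided. For a general $S$, keep one vertex from each cloud that $S$ meets. If $S$ misses $z$ clouds, this discards $z$ vertices and decreases $\ell$ by at least $z\theta$. Assigning the $z$ missing variables arbitrarily violates at most $z\theta$ more weight. Thus every $S$ yields an assignment that violates at most $\ell(S)$.

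A $(1-\eps)$-approximation for Max $k$-VC therefore solves the CSP up to an error $2\eps q\theta k\le4\eps q/\delta$. This equals $\gamma$ for $\eps=\gamma\delta/(4q)$. The total time is $O((2q)^{\delta N})\poly(N)$, and $\delta$ can be taken arbitrarily small.
\end{proof}

\section{Minimum $k$-Vertex Cover}

\subsection{An FPT-AS with the Optimal Exponent}

The algorithm of~\cite{Man19} splits the solution into clusters with little weight between them. It enumerates all candidate clusters and combines them by dynamic programming. We keep this outline. Instead of enumerating a whole cluster, however, we enumerate small pieces of it and join them with Lemma~\ref{lem:lists}.

Let $q=\lceil4/\eps\rceil$. For each vertex $u$, sort the other vertices by non-increasing weight to $u$, and let $\rho_u(v)$ be the rank of $v$ in this order. Call a rooted tree on a subset of $V$ \emph{cheap} if, whenever a vertex $u$ has $j$ children, they all satisfy $\rho_u(v)\le qj$. The following lemma is implicit in~\cite{Man19}.

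\begin{lemma}\label{lem:trees}
Every $S\subseteq V$ can be partitioned into the vertex sets $T_1,T_2,\dots$ of cheap trees so that $\sum_iE(T_i)\le(1+\eps/2)E(S)$.
\end{lemma}

\begin{proof}
Grow the trees one after another by breadth-first search, starting each from any unplaced vertex of $S$. When $u$ is processed, let $\rho_1<\rho_2<\cdots$ be the ranks, with respect to $u$, of the unplaced vertices of $S$. Let $j$ be the largest index with $\rho_j\le qj$, or $j=0$ if there is none. Make the first $j$ of these vertices the children of $u$.

For $i>j$ we have $\rho_i>qi$. So the weight from $u$ to the $i$-th vertex is at most the average of the weights at ranks $q(i-1)+1,\dots,qi$. Summing over $i$, the weight from $u$ to the vertices that remain unplaced is at most $\deg(u)/q$. The total weight between different trees is thus at most $\deg(S)/q\le\eps E(S)/2$. Now apply~\eqref{eq:pairs}.
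\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:min}]
Fix $a'\in(\kappa,a)$, let $c$ be the constant of Lemma~\ref{lem:lists} for $a'$, and fix an integer $r\ge5c/(a-a')$. We may assume $k\ge r$. Let $W_0$ be the sum of the $k$ smallest degrees. Then $\opt\le W_0\le2\opt$, and we may assume $W_0>0$. Fix an optimal solution $S$. All its vertices have degree at most $W_0$.

By color coding~\cite{AYZ95}, we can list, in time $2^{O(k)}\poly(n)$, colorings $V\to[k]$ one of which is injective on $S$. For each coloring and each nonempty $C\subseteq[k]$, we will look for a set $A_C$ that has exactly one vertex of each color in $C$ and no other vertices. We will guarantee that, for the right coloring,
\begin{equation}\label{eq:cluster}
E(A_C)\le E(T)+\eps\opt/(2k)\quad\text{whenever $T\subseteq S$ is a cheap tree with color set $C$.}
\end{equation}
Dynamic programming over subsets then finds a partition of $[k]$ that minimizes the sum of the values $E(A_C)$. By Lemma~\ref{lem:trees} and subadditivity, the union of the chosen sets is a $(1+\eps)$-approximation.

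{\bf Cutting a tree into pieces.} Let $b=\lceil k/r\rceil\le2k/r$. While $T$ has at least $b$ edges, take a deepest vertex $u$ with at least $b$ edges below it. Each branch at $u$ has at most $b$ edges, so we can remove a union of branches that has between $b$ and $2b$ edges. This partitions the edges of $T$ into at most $r+1$ rooted subtrees, which we call \emph{pieces}, each with at most $2b$ edges. The root of $T$ and the sets of non-root vertices of the pieces partition the vertices of $T$.

{\bf Listing the pieces.} A piece with $s$ edges and a given root is determined by two items:
\begin{itemize}
\item its shape as an ordered tree, with siblings ordered by rank;
\item for each non-root vertex, its rank with respect to its parent, minus the rank of its previous sibling in the piece (if there is one).
\end{itemize}
There are at most $4^s$ shapes. The second item consists of $s$ positive integers, whose sum is at most $qk$ because $T$ is cheap. So for each root $y$ and each $s$, we can generate a list $L(y,s)$ of $s$-sets that includes the set of non-root vertices of every such piece, with
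\[
|L(y,s)|\le4^s\binom{qk}{s}\le4^se^kq^s.
\]

{\bf Joining the pieces.} Guess the root $y_0$ of $T$, and the roots $y_i$ and sizes $s_i\le2b$ of the pieces, with $1+\sum_is_i=|C|$. There are $n^{O(r)}$ guesses. Use the lists $\{\{y_0\}\}$ and $L(y_i,s_i)$. Delete from them every set that repeats a color, uses a color outside $C$, or contains a vertex of degree greater than $W_0$. Skip the guess if a list becomes empty.

Put $\phi_i(P)=-E(P)$. Put $\phi_{ij}(P,P')=w(P,P')$ if $P$ and $P'$ share no color, and $\phi_{ij}(P,P')=-\infty$ otherwise. The union $A$ of a tuple of finite value uses each color of $C$ exactly once, and by~\eqref{eq:pairs} the value is $-E(A)$. For the right guess, $T$ is such a union. Apply Lemma~\ref{lem:lists} with $W=kW_0$ and $\gamma=\eps/(4k^2)$, and let $A_C$ be the best union found over all guesses. It satisfies~\eqref{eq:cluster}.

{\bf Running time.} The product of the list sizes is $2^{O(k)}q^k$, and each list has size at most $2^{O(k)}q^{4k/r}$. Also $(1/\eps)^c\le q^{ck/r}$. The total time is therefore $2^{O(k)}q^{(a'+5c/r)k}\poly(n)=O(1/\eps)^{ak}\poly(n)$.

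{\bf Lower bound.} Let $F$ be an instance of $k$-Clique with $M\ge k$ vertices. Add a clique on $kM+2$ new vertices, and join each original vertex to enough new vertices to make its degree $M$. A set that contains a new vertex covers more than $kM$ edges. A set of $k$ original vertices that spans $j$ edges covers $kM-j$ edges. So the optimum is $kM-\binom k2$ exactly when $F$ has a $k$-clique, and for $\eps=1/(2kM)$ a $(1+\eps)$-approximation is optimal. We conclude as in Theorem~\ref{thm:max}.
\end{proof}

\subsection{Reducing to Bounded Degree}

The rest of this section proves Theorem~\ref{thm:min-sub}. Call an instance \emph{normalized} if all its degrees are at most one. Call a $k$-set $S$ \emph{$\eta$-good} if $E(S)\le\opt+\eta k$. In a normalized instance we can pad a solution cheaply:
\begin{equation}\label{eq:pad}
\opt(G_X,k)\le E(S)+k-|S|\qquad\text{whenever }S\subseteq X\text{ and }|S|\le k\le|X|.
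\end{equation}

\begin{lemma}\label{lem:normal}
For $\eps\in(0,1)$, finding a $(1+6\eps)$-approximation for Min $k$-VC reduces in polynomial time to finding an $\eps^3$-good solution of one normalized instance with parameter at most $k$.
\end{lemma}

\begin{proof}
Let $U$ consist of $k$ vertices of smallest degree, and let $d$ be the largest degree in $U$. If $d=0$, then $U$ is optimal. Otherwise let $F\subsetneq U$ be the set of vertices of degree at most $\eps d$. Let $X$ be the set of vertices with degree in $(\eps d,d/\eps]$, and let $k'=k-|F|$.

An optimal solution $S$ has $\deg(S)\le2\opt$. It therefore has at most $2\opt/d$ vertices outside $U$, and at most $2\eps\opt/d$ vertices of degree greater than $d/\eps$. Exchange each of the latter for an unused vertex of $U$, at a cost of at most $d$ each. Then bring in each missing vertex of $F$ in exchange for a vertex outside $U$, at a cost of at most $\eps d$ each. The result contains $F$, lies in $F\cup X$, and has value at most $(1+4\eps)\opt$.

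Delete $F$ together with its incident edges, and let $G'$ be the restriction of the remaining graph to $X$, with loops added as usual. For $T\subseteq X$, the value $E(F\cup T)$ in $G$ equals $E(F)$ plus the value of $T$ in $G'$. Multiplying the weights by $\eps/d$ makes $(G',k')$ normalized. In the original units, an $\eps^3$-good solution has error at most $\eps\cdot k'\eps d\le\eps\deg(U)\le2\eps\opt$.
\end{proof}

We now sample a graph $H$ of bounded degree. It serves only to locate a solution; values are always measured in $G$. The proof uses the standard ball growing argument~\cite{Awe85}.

\begin{lemma}\label{lem:decomp}
Given a normalized instance and $\eta\in(0,1)$, we can sample in polynomial time an unweighted graph $H$ on $V$, with maximum degree at most $\Delta=12/\eta^2$, such that the following holds with probability at least $0.6$. For every integer $r\ge1$, there is a set $S'\subseteq V$ such that:
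\begin{enumerate}
\item[(i)] $(1-2\eta)k\le|S'|\le k$;
\item[(ii)] $\sum_QE(Q)\le\opt+2\eta k$, where $Q$ ranges over the components of $H[S']$;
\item[(iii)] for each such $Q$, either $H[Q]$ has radius at most $r$, or every ball of radius $r$ in $H[Q]$ has at least $(1+\eta)^r$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
Put each non-loop edge $e$ into a graph $H_0$ independently with probability $\min\{1,3w_e/\eta\}$, where $w_e$ is its weight. Call a vertex \emph{bad} if its degree in $H_0$ exceeds $\Delta$. Obtain $H$ by deleting all edges at bad vertices.

Fix an optimal solution $S$. Each vertex has expected degree at most $3/\eta$ in $H_0$, so it is bad with probability at most $\eta/4$. Hence $S$ has more than $\eta k$ bad vertices with probability at most $1/4$. If $T,T'\subseteq S$ are disjoint and $w(T,T')>\eta k$, then $H_0$ has no edge between them with probability at most $e^{-3k}$. There are at most $3^k$ such pairs, and $3^ke^{-3k}\le0.15$. So with probability at least $0.6$, the set $S$ has at most $\eta k$ bad vertices and every such pair is joined in $H_0$. Assume that this happens.

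Let $R$ be $S$ without its bad vertices, and write $B_i(v)$ for the ball of radius $i$ around $v$ in the current graph $H[R]$. Repeat the following step as long as some $v\in R$ and $0\le i<r$ satisfy $|B_{i+1}(v)|\le(1+\eta)|B_i(v)|$: set $B_i(v)$ aside, discard $B_{i+1}(v)\setminus B_i(v)$, and remove $B_{i+1}(v)$ from $R$. Let $S'$ be the union of the final set $R$ and the balls that were set aside.

At most $\eta k$ vertices are discarded, which gives (i). Each ball that was set aside is a component of $H[S']$ with radius at most $r$. In the final $H[R]$, all balls grow by a factor of at least $1+\eta$ in each of their first $r$ steps. This gives (iii).

Finally, let $x$ be the total weight between different components of $H[S']$. A random bipartition of the components cuts weight $x/2$ in expectation. No such bipartition cuts an edge of $H_0$, since $S'$ has no bad vertices. Thus $x/2\le\eta k$, and (ii) follows from~\eqref{eq:pairs} and $E(S')\le\opt$.
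\end{proof}

Note that a ball of radius $i$ in $H$ has at most $\Delta^{i+1}$ vertices.

\subsection{Reducing to Linearly Many Vertices}

Both reductions below use an exchange argument. We greedily collect many disjoint sets of small value. A component of $H[S']$ either meets one of them, which tells us roughly where it is, or it can be replaced by them.

\begin{lemma}\label{lem:poly}
Fix $\eta\in(0,1)$. Suppose that an oracle returns $\eta$-good solutions of normalized instances with parameter at most $k$ and with $(2k)^{O_\eta(1)}$ vertices. Then, with probability at least $0.6$, we can find a $6\eta$-good solution of any normalized instance $(G,k)$ in polynomial time, using at most $k^2n+1$ oracle calls.
\end{lemma}

\begin{proof}
Sample $H$, and take $S'$ from Lemma~\ref{lem:decomp} with $r=\lceil\log_{1+\eta}(k+1)\rceil$. Since $(1+\eta)^r>k$, every component of $H[S']$ has radius at most $r$. Balls of radius $2r$ in $H$ have $(2k)^{O_\eta(1)}$ vertices.

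For each $s\in[k]$, construct pairwise disjoint $s$-sets $A_{s,1},\dots,A_{s,k}$ as follows. To find $A_{s,j}$, consider each $v\in V$, and let $X_v$ be the ball of radius $r$ around $v$ in $H$, minus $A_{s,1}\cup\dots\cup A_{s,j-1}$. If $|X_v|\ge s$, call the oracle on $(G_{X_v},s)$. Let $A_{s,j}$ be the best answer. If no call is made, stop the construction for this $s$.

Let $Y$ be the union of all these sets. Then $|Y|\le k^3$, and the case $s=1$ shows that $|Y|\ge k$. Let $X$ be the set of vertices within distance $2r$ of $Y$ in $H$. Output the answer of the oracle on $(G_X,k)$.

A component of $H[S']$ that meets $Y$ lies in $X$. Suppose that a component $Q$ misses $Y$, and let $s=|Q|$. Then $Q$ lies in some $X_v$ at every step of the construction for $s$. So all $k$ sets $A_{s,j}$ exist and satisfy $E(A_{s,j})\le E(Q)+\eta s$. The rest of the solution has fewer than $k$ vertices, so one of these sets is disjoint from it. Replace $Q$ by that set.

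After doing this for all such components in turn, we have a set $S''\subseteq X$ with $|S''|=|S'|$ and $E(S'')\le\sum_QE(Q)+\eta k\le\opt+3\eta k$. By~\eqref{eq:pad}, $\opt(G_X,k)\le\opt+5\eta k$. The last oracle call loses at most $\eta k$ more.
\end{proof}

In the second reduction, $r$ is a constant, so the components may have large diameter. The point is that such a component expands locally. It is therefore within constant distance of a very sparse set of vertices, which is cheap to guess.

\begin{lemma}\label{lem:linear}
For all fixed $\eta,\delta\in(0,1)$, there are a constant $K$ and a randomized algorithm with the following behavior. Given a normalized instance, it runs in time $O(2^{\delta k})\cdot n^{O(\sqrt k)}$ and lists sets $X\subseteq V$ with $k\le|X|\le Kk$. With probability at least $0.6$, one of these sets satisfies $\opt(G_X,k)\le\opt(G,k)+7\eta k$.
\end{lemma}

\begin{proof}
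Let $s=\lceil\sqrt k\rceil$ and $J=\lceil k/(\eta s)\rceil$. If $s>\eta k$, then $k$ is bounded and we list an optimal solution found by brute force. If $n\le2k/\eta$, we list $V$. Otherwise $Js\le2k/\eta<n$. By brute force, choose $s$-sets $A_1,\dots,A_J$, each of which minimizes $E$ among the $s$-sets disjoint from the previous ones. Let $Y$ be their union, so that $k\le|Y|\le2k/\eta$. Sample $H$, and take $S'$ from Lemma~\ref{lem:decomp} for a constant $r$ to be chosen below.

{\bf Replacing small components.} Call a component of $H[S']$ \emph{replaceable} if it misses $Y$ and has at most $\eta s$ vertices. Let $B$ be the union of the other components. Group the replaceable components greedily into blocks $T_1,\dots,T_m$ with sizes in $[s,(1+\eta)s]$, leaving fewer than $s$ vertices over. Each block contains an $s$-set disjoint from $Y$, so $E(A_j)\le E(T_i)$ for all $i$ and $j$.

We have $m\le k/s\le\eta J$. Hence the $m$ sets $A_j$ with the smallest intersections with $B$ contain at most $\eta k$ vertices of $B$ in total. Let $S''$ be the union of $B$ and these $m$ sets. Then
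\[
E(S'')\le E(B)+\sum_iE(T_i)\le\sum_QE(Q)\le\opt+2\eta k.
\]
Also $|S''|\le|S'|\le k$, and
\[
|S''|\ge|B|+ms-\eta k\ge|S'|-\eta ms-s-\eta k\ge(1-5\eta)k.
\]
By~\eqref{eq:pad}, it suffices to list a set $X$ that contains $Y\cup B$.

{\bf A sparse net of $B$.} At most $k/(\eta s)\le\sqrt k/\eta$ components of $H[B]$ miss $Y$. Guess one vertex from each of them, and add these vertices to $Y$ to form $Y'$. There are $n^{O(\sqrt k)}$ guesses, and $|Y'|\le3k/\eta$. For the right guess, every component of $H[B]$ meets $Y'$.

For the analysis, start with $Z=\emptyset$ and measure distances in $H[B]$. As long as some vertex of $B$ is at distance greater than $2r$ from $(Y'\cap B)\cup Z$, some vertex is at distance exactly $2r+1$. Add such a vertex to $Z$.

No vertex of $Z$ lies in a component of radius at most $r$, because such a component is within distance $2r$ of its vertex in $Y'$. By (iii), the balls of radius $r$ around the vertices of $Z$ each contain at least $L=(1+\eta)^r$ vertices of $B$. These balls are pairwise disjoint, so $|Z|\le k/L$.

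Let $X$ be the set of vertices within distance $2r$ of $Y'\cup Z$ in $H$. It contains $Y\cup B$. Let $\Lambda=\lceil\Delta\rceil^{2r+2}$, which bounds the size of any ball of radius $2r+1$ in $H$. Then $|X|\le Kk$ for $K=4\Lambda/\eta$.

{\bf Guessing the net.} We encode $Z$ by a search whose queue initially holds $Y'$. When a vertex leaves the queue, scan its ball of radius $2r+1$ in $H$ in a fixed order. Write $1$ for each vertex of $Z$ that is seen for the first time, and add that vertex to the queue. Write $0$ for every other vertex.

Each vertex of $Z$ is within distance $2r+1$ of $Y'$ or of an earlier vertex of $Z$, so the search finds all of $Z$. Thus the string determines $Z$. It has length at most $(|Y'|+|Z|)\Lambda\le Kk$, and it has at most $k/L$ ones. After padding with zeros to a common length, the number of such strings is at most
\[
\sum_{i\le k/L}\binom{\lfloor Kk\rfloor}{i}\le(eKL)^{k/L}.
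\]
For fixed $\eta$, we have $\log(eKL)=O(r)$, whereas $L$ grows exponentially with $r$. So for a large enough constant $r$, there are at most $2^{\delta k}$ strings. The algorithm decodes every string for every guess of $Y'$, and lists the resulting sets $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:min-sub}]
Fix $\eps,\delta\in(0,1)$, and let $\eta=\eps^3/48$. Consider a normalized instance with parameter $k'$ and $n'$ vertices. Run Lemma~\ref{lem:linear}. Each listed graph $G_X$ has at most $Kk'$ vertices, and total weight at most $Kk'$. Apply Lemma~\ref{lem:small} to each of them, with $\gamma=\eta/K$ and with $\delta/K$ in place of $\delta$, and keep the best answer. With constant probability this is an $8\eta$-good solution. The time taken is $O(2^{2\delta k'})\cdot(n')^{O(\sqrt{k'})}$.

Repeat this procedure $O(\log n)$ times, so that it can serve as the oracle of Lemma~\ref{lem:poly} with $8\eta$ in place of $\eta$. In every call we have $k'\le k$ and $n'\le(2k)^{O(1)}$. Hence each run takes time $O(2^{2\delta k})\cdot(2k)^{O(\sqrt k)}=O(2^{3\delta k})$.

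With constant probability we obtain a $48\eta$-good, that is, $\eps^3$-good solution of any normalized instance. By Lemma~\ref{lem:normal}, this gives a $(1+6\eps)$-approximation for Min $k$-VC in time $O(2^{3\delta k})\cdot\poly(n)$, where the degree of the polynomial is an absolute constant. Rescaling $\eps$ and $\delta$ and amplifying the success probability completes the proof. The statement about ETH follows from Lemma~\ref{lem:sat}.
\end{proof}

\section{Concluding Remarks}

We close with what our results do and do not settle.
\begin{itemize}
\item Theorems~\ref{thm:max} and~\ref{thm:min} show that the optimal exponent of an FPT-AS for either problem is $\kappa$. They do not determine the value of $\kappa$, which is a question about Clique alone. In particular, running time $O(1/\eps)^{ak}\poly(n)$ is possible for every $a>0$ if and only if $\kappa=0$.
\item Our subexponential schemes need $\eps$ to be fixed, and our lower bounds need $1/\eps$ to be much larger than $k$. We do not know the optimal running time in between, for instance at $\eps=1/\sqrt k$.
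\item We have no converse to Theorem~\ref{thm:min-sub}. It would be interesting to find a subexponential scheme for Min $k$-VC that does not go through Max 2-CSP. By Lemmas~\ref{lem:normal}, \ref{lem:poly} and~\ref{lem:linear}, it suffices to handle normalized instances with $O(k)$ vertices.
\end{itemize}

\begin{thebibliography}{FGLSS96}

\bibitem[AS19]{AS19} P.~Austrin and A.~Stankovi\'c. Global cardinality constraints make approximating some Max-2-CSPs harder. In \emph{APPROX}, 2019.

\bibitem[Awe85]{Awe85} B.~Awerbuch. Complexity of network synchronization. \emph{J. ACM}, 32(4), 1985.

\bibitem[AYZ95]{AYZ95} N.~Alon, R.~Yuster, and U.~Zwick. Color-coding. \emph{J. ACM}, 42(4), 1995.

\bibitem[FGIK23]{FGIK24} F.~V. Fomin, P.~A. Golovach, T.~Inamdar, and T.~Koana. FPT approximation and subexponential algorithms for covering few or many edges. arXiv:2308.15546, 2023.

\bibitem[FGLSS96]{FGLSS96} U.~Feige, S.~Goldwasser, L.~Lov\'asz, S.~Safra, and M.~Szegedy. Interactive proofs and the hardness of approximating cliques. \emph{J. ACM}, 43(2), 1996.

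\bibitem[FKR26]{FKR26} N.~Fischer, M.~K\"unnemann, and M.~Redzic. Conditionally tight algorithms for maximum $k$-coverage and partial $k$-dominating set via arity-reducing hypercuts. arXiv:2601.16923, 2026.

\bibitem[GLL18a]{GLL18a} A.~Gupta, E.~Lee, and J.~Li. An FPT algorithm beating 2-approximation for $k$-cut. In \emph{SODA}, 2018.

\bibitem[GLL18b]{GLL18} A.~Gupta, E.~Lee, and J.~Li. Faster exact and approximate algorithms for $k$-cut. In \emph{FOCS}, 2018.

\bibitem[GNW07]{GNW07} J.~Guo, R.~Niedermeier, and S.~Wernicke. Parameterized complexity of vertex cover variants. \emph{Theory Comput. Syst.}, 41(3), 2007.

\bibitem[IPZ01]{IPZ01} R.~Impagliazzo, R.~Paturi, and F.~Zane. Which problems have strongly exponential complexity? \emph{J. Comput. Syst. Sci.}, 63(4), 2001.

\bibitem[JMN26]{JMN26} A.~Jabal Ameli, N.~Mohrin, and J.~Nederlof. Counting 6-cliques in $O(n^{5.97})$ time and $O(\log n)$ space. arXiv:2611.24750, 2026.

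\bibitem[KSS26]{KSS26} R.~Kar, S.~Saha, and A.~Sahu. Parameterized approximation of Max $k$-Weight CSP: A dichotomy for Boolean languages. arXiv:2610.39751, 2026.

\bibitem[Man19]{Man19} P.~Manurangsi. A note on Max $k$-Vertex Cover: Faster FPT-AS, smaller approximate kernel and improved approximation. In \emph{SOSA}, 2019. arXiv:1810.03792.

\bibitem[Mar08]{Marx08} D.~Marx. Parameterized complexity and approximation algorithms. \emph{Comput. J.}, 51(1), 2008.

\bibitem[NP85]{NP85} J.~Ne\v{s}et\v{r}il and S.~Poljak. On the complexity of the subgraph problem. \emph{Comment. Math. Univ. Carolin.}, 26(2), 1985.

\bibitem[Ope26a]{OAI-MM} OpenAI. An upper bound of 9/4 for the matrix multiplication exponent. Preprint, \url{https://github.com/openai/math}, October 2026.

\bibitem[Ope26b]{OAI-ETH} OpenAI. The Exponential Time Hypothesis is false. Preprint, \url{https://github.com/openai/math}, October 2026.

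\bibitem[Sel23]{Sel23} F.~Sellier. Parameterized matroid-constrained maximum coverage. In \emph{ESA}, 2023.

\bibitem[SF13]{SF15} P.~Skowron and P.~Faliszewski. Approximating the MaxCover problem with bounded frequencies in FPT time. arXiv:1309.4405, 2013.

\bibitem[Wil05]{Wil05} R.~Williams. A new algorithm for optimal 2-constraint satisfaction and its implications. \emph{Theor. Comput. Sci.}, 348(2--3), 2005.

\bibitem[WXXZ24]{WXXZ24} V.~Vassilevska Williams, Y.~Xu, Z.~Xu, and R.~Zhou. New bounds for matrix multiplication: from alpha to omega. In \emph{SODA}, 2024.

\end{thebibliography}

\end{document}
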